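\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Second-Order and Randomized Lower Bounds\\ for Shoreline Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A searcher in the plane must reach a line of unknown direction and distance.
Temerev recently proved that the best competitive ratio is that of a
logarithmic spiral, $C_*=13.8111\ldots$. We strengthen this lower bound in two
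ways, each with a matching strategy. If the distance lies in $[1,D]$, the
optimal ratio is
\[
 C_*-\frac{\kappa+o(1)}{(\log D)^2},\qquad \kappa\approx62.44,
\]
with $\kappa$ given in closed form. For every $C$ in an interval ending at
$C_*$, we find the largest probability with which a randomized searcher can
guarantee ratio $C$; a randomly rotated spiral attains it. Temerev's
computer-assisted certificate is used to show that good paths stay near the
spiral. There the problem is governed by a family of linear delay inequalities
for the support function, which we analyse by hand.
\end{abstract}

\noindent\textbf{MSC 2020:} 90B40, 68W27, 52A10.\quad
\textbf{Keywords:} shoreline search, competitive ratio, logarithmic spiral,
randomized search, support function.

\section{Introduction}

A searcher moves in the plane with speed at most one and looks for a hidden
straight line. A line at distance $d$ from the starting point is \emph{found
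within ratio $C$} if it is reached by time $Cd$. The competitive ratio of a path
is the least $C$ that works for all lines.

Baeza-Yates, Culberson and Rawlins \cite{bcr} proposed a logarithmic spiral,
whose ratio is $C_*=13.81113517946\ldots$ \cite{fz}. For decades the only lower
bound for arbitrary paths was the value $6.3972\ldots$ of the problem with known
distance \cite{isbell}. Temerev raised it to $12.5937\ldots$ \cite{t1}, and then
gave a computer-assisted proof that $C_*$ is optimal \cite{t2}. The constant
therefore cannot be increased. We strengthen the theorem by determining how
many scales are needed to force it, and how much randomization can gain just
below it.

Let $C(D)$ be the infimum of the ratios achievable against the lines with
$1\le d\le D$. For search on a line the analogous quantity is $9$ minus a term
of order $(\log D)^{-2}$ \cite{hikl,los,bdd}. In the plane, the averaged
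inequality of \cite{t2} yields $C(D)\ge C_*-O(1/\log D)$. Our first result gives
the true order and its coefficient.

\begin{theorem}[bounded distances]\label{thm:range}
As $D\to\infty$,
\[
 C(D)=C_*-\frac{\kappa+o(1)}{(\log D)^2},
\]
where $\kappa\approx62.44$ is defined in \eqref{eq:kappa}.
\end{theorem}

The bounds of \cite{t1,t2} are stated for deterministic paths. A randomized
strategy is a probability distribution on paths; for search on a line see
\cite{krt}, and \cite{bbst} for constraints on the tail of the ratio. Let $P(C)$
be the supremum, over such strategies, of the infimum over lines with $d\ge1$
of the probability that the line is found within ratio $C$.

\begin{theorem}[randomized search]\label{thm:random}
There is $C_1<C_*$ such that
\[
 P(C)=\frac{\Theta(C)}{2\pi}\qquad(C_1\le C\le C_*),
\]
where $\Theta$ is the analytic function defined after \eqref{eq:Phi}. The value
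is attained by a uniformly rotated logarithmic spiral whose pitch depends on
$C$. We have $\Theta(C_*)=2\pi$ and $\Theta'(C_*)\approx0.3677$.
\end{theorem}

Each theorem implies the optimality of $C_*$, and neither restricts the shape of
the paths. Both use the certificate of \cite{t2} as an input, through
Theorem~\ref{thm:T} below; no further computer verification is needed. Our
argument gives no numerical value for $C_1$ and no rate for the $o(1)$. It does
not settle the expected-ratio problem of \cite{fz}.

The proofs have three steps. We first show that a path pays a definite price
whenever it leaves the neighbourhood of the spiral and returns. Inside that
neighbourhood, a supporting line of the path bounds the time needed to reach a
given line by a \emph{linear} expression in the support function, and the bound
is exact for convex spirals. Finally, a scaling limit of these inequalities
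gives Theorem~\ref{thm:range}, and their average gives
Theorem~\ref{thm:random}. Reducing a search problem to linear inequalities with
exponential solutions is the classical approach on the line \cite{gal}.

\section{The search problem and unfolded coverage}

A search path is a $1$-Lipschitz map $\gamma:[0,\infty)\to\R^2$ with
$\gamma(0)=0$. Put $u_\theta=(\cos\theta,\sin\theta)$ and
$v_\theta=u_{\theta+\pi/2}$. The line $(\theta,d)$ is
$\{x:\ip{x}{u_\theta}=d\}$. The letter $M$ denotes absolute constants unless a
dependence is indicated.

The optimal spiral is $r=e^{b\varphi}$ with $b=\tan\alpha$. By
\cite[Theorem~6]{fz} there is an angle $\beta$ such that, with
$a=2\pi-\alpha-\beta$,
\[
 C_*\sin\alpha\cos\beta=1,\qquad
 E:=e^{ab}=\frac{\cos\alpha}{\cos\beta},\qquad
 a=\cos^2\alpha\,(\cot\alpha+\cot\beta).
\]
Put $\eta_*=\pi/2-\alpha-\beta\approx0.1465$, so that $a=3\pi/2+\eta_*$. The
addition formulas turn these relations into
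\begin{equation}\label{eq:rel}
\begin{gathered}
 (C_*-\sec\eta_*)\,b=E(1-b\tan\eta_*),\qquad ab\,(1-b\tan\eta_*)=1,\\
 E(\sin\eta_*+b\cos\eta_*)=1 .
\end{gathered}
\end{equation}
They say that $(b,\eta_*)$ is a critical point, with value $C_*$, of
\[
 F(s,\eta)=\sec\eta+e^{(3\pi/2+\eta)s}\Bigl(\frac1s-\tan\eta\Bigr).
\]
At this point put $A=F_{ss}$, $B=F_{s\eta}$ and $N=-F_{\eta\eta}$. Both $A$ and
$N$ are positive (Section~\ref{sec:num}). Define
\begin{equation}\label{eq:kappa}
 p=1+\frac{B^2}{AN},\qquad \kappa=\frac{\pi^2b^2A}{2p}.
\end{equation}

The next two reductions are taken from \cite{t2}. A path is \emph{polygonal} if
it is piecewise affine, with finitely many vertices in each compact subinterval
of $(0,\infty)$. Interpolate $\gamma$ linearly at the times $(1+\xi)^j$,
$j\in\mathbb Z$. If $\gamma$ finds $(\theta,d)$ within ratio $C$, the last
vertex before the hit has projection at least $(1-\xi C)d$. So the interpolant
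finds $(\theta,(1-\xi C)d)$ within ratio $C/(1-\xi C)$. As $\xi$ is arbitrary,
it suffices to prove lower bounds for polygonal paths.

For a polygonal path let $r=|\gamma|$, and let $\varphi$ be the running total
variation of a lift of the polar angle. The lift jumps only at the origin, and
by at most $\pi$. The \emph{unfolded path} $X=r\,u_\varphi$ is polygonal and
$1$-Lipschitz, and its angle $\varphi$ is nondecreasing. For $\theta\in\R$ put
\[
 x_\theta(t)=r(t)\cos(\varphi(t)-\theta)\quad\text{if }
 |\varphi(t)-\theta|<\pi/2,\qquad x_\theta(t)=0\quad\text{otherwise}.
\]
We index distances by $\tau\in\R$, writing $\rho=e^\tau/C_*$ throughout, and
define the \emph{unfolded coverage}
\[
 \mu_C(\tau)=\bigl|\{\theta\in\R:\ x_\theta(t)\ge\rho
 \text{ for some }t\le C\rho\}\bigr|,\qquad \mu_*=\mu_{C_*}.
\]
The set in braces is the union of the \emph{caps}
$\{\theta:|\theta-\varphi(t)|\le\arccos(\rho/r(t))\}$ over $t\le C\rho$ with
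$r(t)\ge\rho$.

\begin{lemma}[coverage]\label{lem:cov}
Let $13\le C\le C'\le15$.
\begin{enumerate}
\item[(i)] The angles $\theta\in[0,2\pi)$ for which $\gamma$ finds
$(\theta,\rho)$ within ratio $C$ have measure at most $\mu_C(\tau)$.
\item[(ii)] $\mu_C\le M$.
\item[(iii)] $0\le\int_I(\mu_{C'}-\mu_C)\,d\tau\le M\sqrt{C'-C}\,(|I|+1)$ for
every interval $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The caps of the current point and of finitely many vertices suffice.
Undoing the unfolding does not increase the distance between two centres. Hence
the caps forming one component of the union move into an interval that is no
longer than that component. Reduction modulo $2\pi$ does not increase measure.

(ii) Cut $[0,C\rho]$ into $30$ intervals of length at most $\rho/2$. If
$r\ge\rho$ somewhere in one of them, then $r\ge\rho/2$ on it. So $\varphi$
varies there by at most $1$, and its caps cover at most $\pi+1$.

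(iii) The integral is the measure $d\theta\,d\rho/\rho$ of the pairs whose first
passage time $t$ lies in $(C\rho,C'\rho]$. As $x_\theta$ is $1$-Lipschitz, a
fixed $\theta$ contributes at most $C'\int dt/t$, taken over the relevant times
with $t/C'\le x_\theta(t)<t/C$. For fixed $t$, this condition holds on a set of
$\theta$ of measure at most $2\arccos(C/C')$. The relevant values of $\log t$
lie in an interval of length at most $|I|+1$. Apply Fubini's theorem.
\end{proof}

\section{The price of leaving the spiral}

From now on we also regard $\varphi$ as a function of $\tau=\log t$. Put
$z=C_*r/t$, so that $|dz/d\tau|\le2C_*$. On the optimal spiral
$z=z_*:=\sec\beta\approx2.87$, $d\varphi/d\tau=1/b$ and $\mu_*=2\pi$.

Fix $I=[\tau_0,\tau_1]$. When $x_\theta$ is not identically zero on
$[0,e^{\tau_1}]$, let $t(\theta)$ be its maximizer there, ties being broken by
largest angle and then by earliest time. The function $t(\theta)$ is
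nondecreasing \cite[Lemma ``Monotone final source'']{t2}. Let
$\vartheta(\tau)=\sup\{\theta:t(\theta)\le e^\tau\}$. On the spiral,
$\varphi-\vartheta=\alpha$ before the endpoint affects the maxima.

\begin{theorem}[Temerev \cite{t2}]\label{thm:T}
There is an absolute constant $M_0$, and for every $\eps>0$ there is
$\delta>0$, such that for every polygonal path and every $I$ with $z\ge1$ at
both ends,
\[
 \int_I(\mu_*-2\pi)\,d\tau+\delta\,\bigl|\{\tau\in I:\ z\ge1,\
 |z-z_*|+|\varphi-\vartheta-\alpha|\ge\eps\}\bigr|\le M_0 .
\]
\end{theorem}

The Verification Theorem of \cite{t2} is displayed there without the term in
$\delta$, so we explain how that term is retained. Its state lies in a compact
set and has $\log z$ and $\varphi-\vartheta$ as its first two coordinates. Its
proof integrates the change of a storage function $V$ plus a reward. At almost
every time with $z\ge1$, the rate of this sum is at most the left side of one of
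two inequalities, (A2) and (A3); all remaining contributions are nonpositive.
The certified $V$ satisfies these inequalities and is tight only at the state of
the spiral. Both left sides are continuous on compact sets, so they are at most
$-\delta$ on the set above. The resulting bound is
$\operatorname{osc}V+\mu_*(\tau_0)\log C_*$, which is an absolute constant by
Lemma~\ref{lem:cov}(ii).

\begin{definition}[regular times]
A time $\tau$ is \emph{$\eps$-regular} if, whenever $|\tau'-\tau|\le1/\eps$,
\[
 |z(\tau')-z_*|\le\eps,\qquad
 |\varphi(\tau')-\varphi(\tau)-(\tau'-\tau)/b|\le\eps .
\]
\end{definition}

If $2\eps'\le\eps$, all times within $1/\eps'-1/\eps$ of an $\eps'$-regular time
are $\eps$-regular. At an $\eps$-regular time $\mu_*=2\pi+o(1)$ as $\eps\to0$,
because only the preceding $\log C_*$ units of logarithmic time supply caps.
The following consequence of Theorem~\ref{thm:T} is proved in
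Appendix~\ref{app}.

\begin{proposition}[irregular time]\label{prop:irr}
For every $\eps>0$ there are $\delta_\eps>0$ and $M_\eps$ such that, for every
polygonal path and every compact interval $I$,
\[
 \int_I(\mu_*-2\pi)\,d\tau\le M_\eps-\delta_\eps\,
 |\{\tau\in I:\tau\text{ is not $\eps$-regular}\}| .
\]
\end{proposition}

The constant $M_\eps$ would still allow a few free departures from the spiral.
We exclude them by repeating a piece of the path at all scales, a device also
used by Koch \cite{koch}.

\begin{lemma}[departures]\label{lem:dep}
For every $\eps\in(0,1)$ there are $\eps',\delta>0$ with the following property.
If both ends of $I$ are $\eps'$-regular and some time in $I$ is not
$\eps$-regular, then $\int_I(\mu_*-2\pi)\,d\tau\le-\delta$.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $\eps'\to0$ with $\eps$ fixed. The irregular time is at
distance at least $1/\eps'-1/\eps$ from both ends, so $I=[\tau_0,\tau_1]$ is
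long. Put $t_i=e^{\tau_i}$ and
$\lambda=r(t_1)/r(t_0)=(1+O(\eps'))\,t_1/t_0$. Scale the piece $X|_{[t_0,t_1]}$
by $\lambda^j$, $j\in\mathbb Z$, and rotate the copies so that they join. This
gives a polygonal search path $X^\circ$ whose coverage $\mu_*^\circ$ has period
$\log\lambda=|I|+o(1)$. It traverses the original piece at the times $t+c$,
where $t_0+c=(t_1-t_0)/(\lambda-1)$. Thus $c=O(\eps')t_0$.

For $\tau_0+3\le\tau\le\tau_1-1$, only the original piece supplies caps to
either path, so $\mu^\circ_*(\tau)=\mu_{C_*-c/\rho}(\tau)$. Apply
Lemma~\ref{lem:cov}(iii) on unit intervals and sum the resulting geometric
series. This bounds the integral of $|\mu_*^\circ-\mu_*|$ over that range by
$O(\sqrt{\eps'})$. The rest of a period has length $4+o(1)$. There both paths
are close to the spiral, and both coverages are $2\pi+o(1)$. Hence
\[
 \int_{\text{period}}(\mu_*^\circ-2\pi)\,d\tau
 =\int_I(\mu_*-2\pi)\,d\tau+o(1).
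\]
No time within $1$ of the irregular time is $\eps/3$-regular for $X$. So each
period contains a unit interval of times that are not $\eps/4$-regular for
$X^\circ$. Proposition~\ref{prop:irr}, applied to arbitrarily many periods,
bounds the left side by $-\delta_{\eps/4}$. Take $\delta=\delta_{\eps/4}/2$.
\end{proof}

\section{A supporting-line inequality}

In this section $o(1)$ refers to $\eps\to0$, uniformly in the path and in $I$.
Let $h(\theta)=\max_t x_\theta(t)$ be the support function of the unfolded path.
For a primitive $H$ of $h$, put
\[
 Q_\eta=H\cos\eta-h\sin\eta,\qquad g=h/H .
\]

\begin{lemma}[supporting line]\label{lem:supp}
Let $\eps$ be small, let $|C-C_*|\le\eps$, and suppose that all times in
$I=[\tau_0,\tau_1]$ are $\eps$-regular. On
$[\theta_0,\theta_1]=[\varphi(\tau_0-10),\varphi(\tau_1+10)]$ we have
$h'/h=b+o(1)$ almost everywhere, and $h$ has a primitive $H$ with $g=b+o(1)$ for
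which the following holds. For $\tau\in I$, define $\theta^-$ by
$h(\theta^-)=\rho$, and let $\theta^+$ be the largest direction counted in
$\mu_C(\tau)$. Then $\mu_C(\tau)\le\theta^+-\theta^-$ and
\begin{equation}\label{eq:supp}
 Q_\eta(\theta^+-\pi/2+\eta)\le(C\cos\eta-1)\,\rho\qquad(0\le\eta\le1/2).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the support function.} For $\theta\in[\theta_0,\theta_1]$, the
function $x_\theta$ vanishes outside a stretch on which the path is close to the
spiral. On the spiral its unique maximum is at $\varphi=\theta+\alpha$. Hence
the maximizer $t(\theta)$, now taken over all times, has
$\varphi-\theta=\alpha+o(1)$. Writing $X_\theta=X(t(\theta))$, we get
\[
 h(\theta)=\ip{X_\theta}{u_\theta},\qquad
 h'(\theta)=\ip{X_\theta}{v_\theta}=(b+o(1))\,h(\theta).
\]
Directions below $\theta_0$ have $h<\rho$, and $h$ increases on
$[\theta_0,\theta_1]$. This proves $\mu_C\le\theta^+-\theta^-$. Define
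\[
 H(\theta)=t(\theta_0)-\ip{X_{\theta_0}}{v_{\theta_0}}
 +\int_{\theta_0}^\theta h .
\]
On the spiral $t=r/\sin\alpha$, $h=r\cos\alpha$ and $h'=r\sin\alpha$, so
$g(\theta_0)=b+o(1)$. The equation
\begin{equation}\label{eq:ode}
 g'=g\,(h'/h-g)
\end{equation}
keeps $g$ within $o(1)$ of $b$.

\emph{Step 2: the length already spent.} Put
$Z(t,\theta)=t-\ip{X(t)}{v_\theta}-H(\theta)$. It is nondecreasing in $t$, and
$\partial_\theta Z=\ip{X(t)}{u_\theta}-h(\theta)$. The function $t(\theta)$ is a
nondecreasing step function. Therefore $Z(t(\theta),\theta)$ starts at zero, is
constant between the steps, and cannot decrease at a step. It follows that
\begin{equation}\label{eq:Z}
 Z(t,\theta)\ge0\qquad\text{whenever }t\ge t(\theta).
\end{equation}

\emph{Step 3: the hit comes late enough.} Let $t\le C\rho$ be a time whose cap
ends at $\theta^+$. Put $\psi=\theta^+-\pi/2$, so that
$\ip{X(t)}{v_\psi}=\rho$. On the spiral the right end of a cap increases
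strictly with time. Hence $t=(1+o(1))C\rho$ and
$\varphi(t)-\psi=\alpha+\eta_*+o(1)$. Since $\eta_*>0$, Step~1 gives
$t>t(\psi)$.

\emph{Step 4: tilting the supporting line.} On $[\psi,\psi+\eta]$ the function
$G(\theta)=h(\theta)-\ip{X(t)}{u_\theta}$ is nonnegative. Let $\psi'$ be the
supremum of the $\theta$ in this interval with $t(\theta)\le t$. By \eqref{eq:Z}
and continuity, $Z(t,\psi')\ge0$.

For $\theta>\psi'$, the point $X_\theta$ has angle at least that of $X(t)$. It
also has at least as large a projection on $u_\theta$, and its angle exceeds
$\theta$. Hence $G'(\theta)=\ip{X_\theta-X(t)}{v_\theta}\ge0$. With
$\theta=\psi+\eta$, integration of $\partial_\theta Z=-G$ gives
\[
 Z(t,\theta)\ge-\eta\,G(\theta)\ge-\tan\eta\;G(\theta).
\]
Multiply by $\cos\eta$ and use $v_\psi=u_\theta\sin\eta+v_\theta\cos\eta$. The
result is $t\cos\eta-\rho\ge Q_\eta(\theta)$, and $t\le C\rho$ finishes the
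proof.
\end{proof}

Convex spirals give equality, which will provide both matching strategies.

\begin{lemma}[convex spirals]\label{lem:convex}
Let $H$ be smooth, with $h=H'$ positive and increasing and $h+h''>0$. The curve
$\Gamma(\theta)=hu_\theta+h'v_\theta$, with clock $H+h'$, has unit speed.
Suppose $\theta^-\le\theta$, $\rho=h(\theta^-)$, $0<\eta<\pi/2$ and
\begin{equation}\label{eq:hit}
 h(\theta)\sin\eta+h'(\theta)\cos\eta=\rho .
\end{equation}
Then by time $(Q_\eta(\theta)+\rho)/\cos\eta$ the curve has reached every line
at distance $\rho$ with normal angle in $[\theta^-,\theta+\pi/2-\eta]$.
\end{lemma}

\begin{proof}
We have $\Gamma'=(h+h'')v_\theta$ and $(H+h')'=h+h''$. By \eqref{eq:hit}, the
stated time is the clock at $\theta$. A direction
$\theta'\in[\theta^-,\theta]$ is served by $\Gamma(\theta')$, as
$h(\theta')\ge\rho$. The point $\Gamma(\theta)$ has projection at least $\rho$
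in the directions $\theta$ and $\theta+\pi/2-\eta$, hence in all directions
between them.
\end{proof}

\section{The scaling limit and bounded distances}

Write $H=e^{b\theta}f$ and $a_\eta=3\pi/2+\eta$. If $\mu_C(\tau)\ge2\pi$ in
Lemma~\ref{lem:supp}, then $\theta^+\ge\theta^-+2\pi$. Since $Q_\eta$ is
increasing, \eqref{eq:supp} gives
$Q_\eta(\theta+a_\eta)\le(C\cos\eta-1)h(\theta)$ at $\theta=\theta^-$. This is
the inequality $\mathcal P_\eta f(\theta)\ge0$, where
\begin{equation}\label{eq:P}
 \mathcal P_\eta f(\theta)=(C-\sec\eta)(f'+bf)(\theta)
 -e^{ba_\eta}\bigl[(1-b\tan\eta)f-f'\tan\eta\bigr](\theta+a_\eta).
\end{equation}
The operator $\mathcal P_\eta$ multiplies $e^{\sigma\theta}$ by
$(b+\sigma)(C-F(b+\sigma,\eta))$. Take $C=C_*-\nu/\Lambda^2$ and
$\eta=\eta_*+\zeta/\Lambda$, with $\Lambda$ large. Since $(b,\eta_*)$ is a
critical point of $F$, Taylor's formula gives, for smooth $y$,
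\begin{equation}\label{eq:expand}
\begin{gathered}
 \mathcal P_\eta[y(\cdot/\Lambda)](\Lambda x)
 =-b\Lambda^{-2}\,\mathcal D_\zeta y(x)+O(\Lambda^{-3}),\\
 \mathcal D_\zeta y=\tfrac A2y''+B\zeta y'-\tfrac N2\zeta^2y+\nu y .
\end{gathered}
\end{equation}
The error is uniform for $x$ and $\zeta$ in compact sets. Where $y>0$, the best
choice is $\zeta=By'/(Ny)$, and
\begin{equation}\label{eq:maxD}
 \max_\zeta\mathcal D_\zeta y
 =\frac A2y''+\frac{B^2y'^2}{2Ny}+\nu y
 =\frac{A}{2p}\,y^{1-p}\Bigl((y^p)''+\frac{2p\nu}{A}\,y^p\Bigr).
\end{equation}
Put $\nu_*=\pi^2A/(2p)$, so that $\kappa=b^2\nu_*$.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Write $L=\log D$. For the lower bound, suppose that for some $\nu>\nu_*$ and
arbitrarily large $D$ there is a polygonal path with ratio at most
$C=C_*-\nu b^2/L^2$ on $[1,D]$.

\emph{Step 1: almost the whole range is regular.} By Lemma~\ref{lem:cov}(i),
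$\mu_*\ge\mu_C\ge2\pi$ on an interval of length $L$. Fix $\eps$ and take $\eps'$
from Lemma~\ref{lem:dep}. By Proposition~\ref{prop:irr}, there are
$\eps'$-regular times within $O_\eps(1)$ of both ends of this interval. By
Lemma~\ref{lem:dep}, every time between them is $\eps$-regular.

Let $\eps\to0$ sufficiently slowly as $D\to\infty$. Lemma~\ref{lem:supp} then
applies on an interval of length $(1+o(1))L$. There $\theta^-$ sweeps an
interval of length $\Lambda=(1+o(1))L/b$, which we translate to $[0,\Lambda]$.
Increasing $C$ preserves $\mathcal P_\eta f\ge0$. So, after decreasing $\nu$
slightly while keeping $\nu>\nu_*$,
\begin{equation}\label{eq:Ppos}
 \mathcal P_\eta f(\theta)\ge0\qquad
 (0\le\theta\le\Lambda,\ \ 0\le\eta\le1/2,\ \ C=C_*-\nu/\Lambda^2).
\end{equation}
Also $f'/f=g-b=o(1)$ uniformly.

\emph{Step 2: compactness.} Put $Y(\theta)=\int_0^a(1-bx)f(\theta+x)\,dx$. Then
\[
 Y''(\theta)=(1-ab)f'(\theta+a)-f'(\theta)+b\,[f(\theta+a)-f(\theta)].
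\]
By \eqref{eq:rel}, the operator \eqref{eq:P} at $C=C_*$, $\eta=\eta_*$ equals
$-(C_*-\sec\eta_*)Y''$. Hence $Y$ is concave on $[0,\Lambda]$. Moreover
$Y=(a-a^2b/2+o(1))f$, and $ab<2$. Positive concave functions normalized at the
midpoint form a locally compact family. So along a subsequence
$f(\Lambda x)/f(\Lambda/2)$ converges, locally uniformly on $(0,1)$, to a
positive concave function $y$.

\emph{Step 3: the limiting inequality.} Let $\zeta$ and $w\ge0$ be smooth
functions with compact support in $(0,1)$. Use \eqref{eq:Ppos} with
$\eta=\eta_*+\zeta(\theta/\Lambda)/\Lambda$, multiply by $w(\theta/\Lambda)$,
and integrate. Changing variables in the shifted terms and integrating by parts
gives
\[
 \int_0^1 f(\Lambda x)\,W_\Lambda(x)\,dx\ge0 .
\]
The function $W_\Lambda$ does not depend on $f$. It is smooth in
$(x,1/\Lambda)$, and for large $\Lambda$ it is supported in a fixed compact
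subset of $(0,1)$. Its expansion in $1/\Lambda$ can be identified by testing on
smooth functions, and \eqref{eq:expand} gives
$W_\Lambda=-b\Lambda^{-2}\mathcal D_\zeta^*w+O(\Lambda^{-3})$, where $*$ denotes
the formal adjoint. Passing to the limit, $\mathcal D_\zeta y\le0$ as a
distribution.

Since $y$ is concave, $y'$ is locally bounded and $y''$ is a measure. Let
$\zeta\to By'/(Ny)$ in $L^2_{\mathrm{loc}}$. Then \eqref{eq:maxD} gives
$(y^p)''+(2p\nu/A)\,y^p\le0$ on $(0,1)$. Testing against an arch of a sine on
$[x_0,1-x_0]$ yields $2p\nu/A\le\pi^2/(1-2x_0)^2$. Letting $x_0\to0$
contradicts $\nu>\nu_*$, and the lower bound follows.

\emph{Step 4: a matching path.} Given $0<\nu<\nu_*$, choose $\omega<\pi$ with
$\omega^2>2p\nu/A$. Put
\[
 y(x)=\cos^{1/p}\bigl(\omega(x-\tfrac12)\bigr),\qquad
 H(\theta)=e^{b\theta}\,y(\theta/\Lambda).
\]
The function $y$ is smooth and positive near $[0,1]$. By \eqref{eq:maxD},
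$\mathcal D_\zeta y$ is bounded above there by a negative constant, for all
$\zeta$.

For large $\Lambda$, Lemma~\ref{lem:convex} applies on $[0,\Lambda+2\pi]$. The
searcher goes straight to $\Gamma(0)$, waits until the clock reads
$H(0)+h'(0)$, and then follows $\Gamma$. This is possible because
$|\Gamma(0)|$ is $\sin\alpha+o(1)$ times that reading.

Let $\rho=h(\theta^-)$ with $\theta^-\in[0,\Lambda]$, and put
$\theta=\theta^-+a_\eta$. Condition \eqref{eq:hit} reads
$e^{ba_\eta}(\sin\eta+b\cos\eta)=1+O(1/\Lambda)$. By \eqref{eq:rel} and the
intermediate value theorem, it has a solution $\eta=\eta_*+O(1/\Lambda)$. For
this $\eta$, \eqref{eq:expand} gives $\mathcal P_\eta f(\theta^-)\ge0$, that is,
$Q_\eta(\theta)\le(C\cos\eta-1)\rho$. By Lemma~\ref{lem:convex}, all lines at
distance $\rho$ are reached by time $C\rho$, where $C=C_*-\nu/\Lambda^2$.
Finally, $\log(h(\Lambda)/h(0))=b\Lambda+O(1)$. Rescale, and let
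$\nu\uparrow\nu_*$.
\end{proof}

\section{Averaging and the randomized bound}

Define
\begin{equation}\label{eq:Phi}
 \Phi(C,g,\eta)=\frac\pi2-\eta
 +\frac1g\log\frac{g\,(C\cos\eta-1)}{\cos\eta-g\sin\eta}.
\end{equation}
Then $\Phi(F(g,\eta),g,\eta)=2\pi$ identically, and $\Phi_C>0$. Hence
$(b,\eta_*)$ is a critical point of $\Phi(C_*,\cdot,\cdot)$, and the Hessian
there is $-\Phi_C$ times that of $F$. In particular
$\Phi_{gg}<0<\Phi_{\eta\eta}$, so the critical point is nondegenerate. By the
implicit function theorem it continues analytically to a critical point
$(b_C,\eta_C)$ for $C$ near $C_*$. We put
\[
 \Theta(C)=\Phi(C,b_C,\eta_C).
\]
Thus $\Theta(C_*)=2\pi$ and $\Theta'(C_*)=1/\bigl(b(C_*-\sec\eta_*)\bigr)$.
Concavity in $g$ gives
\begin{equation}\label{eq:conc}
 \Phi(C,g,\eta_C)\le\Theta(C)\qquad
 \text{for $(C,g)$ in a fixed neighbourhood of $(C_*,b)$}.
\end{equation}

\begin{lemma}[regular stretches]\label{lem:avg}
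There is $\eps_0>0$ such that for every $\delta>0$ there is $\eps'>0$ with the
following property. Suppose $|C-C_*|\le\eps_0$, all times of $I$ are
$\eps_0$-regular, and both ends of $I$ are $\eps'$-regular. Then
$\int_I(\mu_C-\Theta(C))\,d\tau\le\delta$.
\end{lemma}

\begin{proof}
Choose $\eps_0$ so that Lemma~\ref{lem:supp} and \eqref{eq:conc} apply. Put
$\eta=\eta_C$, $k=C\cos\eta-1$ and $Q=Q_\eta$, and define $\bar\theta(\tau)$ by
$Q(\bar\theta)=k\rho$. By Lemma~\ref{lem:supp},
$\mu_C\le\pi/2-\eta+\bar\theta-\theta^-$. Differentiating
$\Delta(\tau)=\int_{\theta^-}^{\bar\theta}\log(k\rho/Q)\,d\theta$ and using
$h(\theta^-)=\rho$ gives
\[
 \int_I(\bar\theta-\theta^-)\,d\tau
 =\int_{\theta^-(\tau_0)}^{\theta^-(\tau_1)}\log\frac{kh}{Q}\,d\theta
 +\Delta(\tau_1)-\Delta(\tau_0).
\]
By \eqref{eq:Phi} and \eqref{eq:conc}, the integrand on the right is at most
$(\Theta(C)-\pi/2+\eta)\,g$. Now $g=(\log H)'$ and $H=h/g$, so $g$ integrates to
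$|I|+\log(g_0/g_1)$, where $g_i=g(\theta^-(\tau_i))$. Therefore
\[
 \int_I(\mu_C-\Theta(C))\,d\tau
 \le(\Theta(C)-\pi/2+\eta)\log\frac{g_0}{g_1}+\Delta(\tau_1)-\Delta(\tau_0).
\]
Let $\eps'\to0$. Near both ends, $h'/h\to b$ and $g\to b$ uniformly. At the left
end this follows from the choice of $H(\theta_0)$, and the same estimate covers
the right end if $|I|\le1/(2\eps')$. Otherwise \eqref{eq:ode} forgets its
initial value during the long stretch preceding the right end on which
$h'/h\to b$. Thus $g_0/g_1\to1$, and $\Delta(\tau_0)$ and $\Delta(\tau_1)$ tend
to the same function of $C$. The convergence is uniform in $C$ and $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We first show that for all $C$ close enough to $C_*$, all polygonal paths and
all compact intervals $I$,
\begin{equation}\label{eq:mean}
 \int_I(\mu_C-\Theta(C))\,d\tau\le M .
\end{equation}
Take $\eps_0$ from Lemma~\ref{lem:avg}, and take $\eps'$ and $\delta$ from
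Lemma~\ref{lem:dep} with $\eps=\eps_0$. Decrease $\eps'$ so that
Lemma~\ref{lem:avg} holds with $\delta/2$. These constants are now fixed.

Remove the closed set of $\eps'$-regular times from $I$. Call a remaining
component \emph{terminal} if it contains an end of $I$. Call any other component
\emph{wild} if it contains a time that is not $\eps_0$-regular. Wild components
have length at least $1$, so there are finitely many.

On any component $J$, Proposition~\ref{prop:irr} gives
$\int_J(\mu_*-2\pi)\le M_{\eps'}-\delta_{\eps'}|J|$. If $J$ is wild,
Lemma~\ref{lem:dep} also bounds this integral by $-\delta$. A convex combination
of the two bounds is at most $-3\delta/4-\delta'|J|$, for a fixed $\delta'>0$.
By Lemma~\ref{lem:cov}(iii), replacing $\mu_*-2\pi$ by $\mu_C-\Theta(C)$ changes
the integral by $O(\sqrt{|C-C_*|})(|J|+1)$. For $C$ close to $C_*$, a wild
component therefore contributes at most $-\delta/2$ to \eqref{eq:mean}, and a
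terminal component at most $M_{\eps'}+1$.

After the wild and terminal components are deleted, each remaining interval has
$\eps'$-regular ends and is $\eps_0$-regular throughout. It contributes at most
$\delta/2$ by Lemma~\ref{lem:avg}. The number of these intervals exceeds the
number of wild components by at most one. This proves \eqref{eq:mean}.

Now choose a line with $\theta$ uniform in $[0,2\pi)$ and $\log d$ uniform in
$[0,L]$. By \eqref{eq:mean} and Lemma~\ref{lem:cov}(i), a polygonal path finds
it within ratio $C$ with probability at most $(\Theta(C)+M/L)/(2\pi)$.
Interpolation and the continuity of $\Theta$ extend this to every path. Average
over a randomized strategy and let $L\to\infty$. This gives
$P(C)\le\Theta(C)/(2\pi)$.

For equality, use Lemma~\ref{lem:convex} with $H=e^{g\theta}$, $g=b_C$ and
$\eta=\eta_C$. The curve is a logarithmic spiral, with clock $(1+g^2)H$. Given
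$\rho=h(\theta^-)$, take $\theta=\theta^-+\Theta(C)-\pi/2+\eta$. Then
\eqref{eq:Phi} says that $Q_\eta(\theta)=(C\cos\eta-1)\rho$. The equation
$\Phi_\eta=0$ reads
\[
 (1+g^2)(C\cos\eta-1)=C(\cos\eta-g\sin\eta),
\]
so the clock at $\theta$ equals $C\rho$. Hence
$h\sin\eta+h'\cos\eta=C\rho\cos\eta-Q_\eta=\rho$, which is \eqref{eq:hit}. At
every distance, the spiral thus finds an arc of directions of length $\Theta(C)$
within ratio $C$. For $C\le C_*$ this length is at most $2\pi$. After a uniform
rotation, every line is found within ratio $C$ with probability at least
$\Theta(C)/(2\pi)$.
\end{proof}

\section{Two consistency checks}

\begin{remark}[one dimension]
A zigzag on the line with expansion factor $e^s$ has ratio
$1+2e^{2s}/(e^s-1)$. The minimum $9$ is at $s=\log2$, where the second
derivative is $16$. There is no parameter $\eta$, so $p=1$. Formula
\eqref{eq:kappa} then predicts $9-(8\pi^2+o(1))/(\log_2D)^2$. This agrees with
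the exact solution of the bounded problem on the line \cite{bdd}.
\end{remark}

\begin{remark}[the role of the tilt]
With $\eta=0$, the inequality behind \eqref{eq:P} is
$H(\theta+3\pi/2)\le(C-1)H'(\theta)$. It has an exponential solution exactly
when $C\ge1+3\pi e/2=13.8096\ldots$, slightly below $C_*$. The fixed tilt
$\eta_*$ closes this gap. Letting the tilt vary with the scale accounts for the
factor $1/p$ in $\kappa$.
\end{remark}

\section{Numerical values}\label{sec:num}

The constants of the spiral are $\alpha\approx0.2093562673$ and
$\beta\approx1.2149466769$ \cite{fz,t2}. They give $b\approx0.21246956$,
$\eta_*\approx0.14649338$, $a\approx4.85888236$ and $E\approx2.807697$.
Differentiating $F$ and using \eqref{eq:rel},
\begin{align*}
 A&=E\,(2-ab)/b^3\approx283.251,\\
 B&=-(a\sec\eta_*+E)\tan\eta_*\approx-1.13897,\\
 N&=(b-\tan\eta_*+E\sec\eta_*)\tan\eta_*\sec\eta_*\approx0.43298 .
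\end{align*}
Hence $p\approx1.01058$, $\kappa\approx62.44$ and $\Theta'(C_*)\approx0.3677$.
These decimals are ordinary evaluations of the closed forms. The proofs rely on
them only for coarse inequalities such as $\eta_*>0$, $ab<2$ and $N>0$.

\appendix
\section{Proof of Proposition~\ref{prop:irr}}\label{app}

\emph{Step 1: long stays near the origin.} Suppose $z<1.01$ on an interval $S$.
After the first $3>\log C_*$ units of $S$, the caps in $\mu_*(\tau)$ come only
from times in $[e^\tau/1.01,e^\tau]$. This time interval has length less than
$0.14\rho$, so the centres of the caps are within $0.2$ of each other. Their
half-widths are less than $\arccos(1/1.01)<0.15$. Thus $\mu_*<\pi$ there, and
$\int_S(\mu_*-2\pi)\le M_1-\pi|S|$ with an absolute constant $M_1$.

Put $R_0=M_0+M_1+1$. Remove from $I$ all maximal intervals $S$ of length at
least $R_0$ on which $z<1.01$. Trim at most $R_0$ from each end of $I$, so that
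every remaining interval $J$ has $z\ge1$ at its ends. Apply
Theorem~\ref{thm:T} to each $J$, with a parameter $\eps_1$ to be chosen. Let
$\mathcal B$ be the union of the exceptional sets in that theorem. There is at
most one more $J$ than there are intervals $S$, so for some $\delta_1>0$
depending on $\eps_1$,
\begin{equation}\label{eq:appsum}
 \int_I(\mu_*-2\pi)\,d\tau\le M-\sum_S|S|-\delta_1|\mathcal B| .
\end{equation}

\emph{Step 2: windows with little exceptional time.} Put $R=R_0+1/\eps+4$. Let
$W=[\tau-R,\tau+R]$ lie in one of the intervals $J$, and suppose
$|\mathcal B\cap W|<c$. We show that $\tau$ is $\eps$-regular, provided $\eps_1$
is small in terms of $\eps$ and $c$ is small in terms of $\eps_1$.

The window contains a time with $z\ge1.01$. As $z$ is Lipschitz, any time with
$z\ge1.01$ and $|z-z_*|>2\eps_1$ would force $|\mathcal B\cap W|\ge c$. By
continuity, $|z-z_*|\le2\eps_1$ on all of $W$. In particular $\varphi$ is
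Lipschitz on $W$, with an absolute constant. The function $\vartheta$ is
monotone, and it is within $\eps_1$ of $\varphi-\alpha$ outside $\mathcal B$.
So $\varphi-\vartheta=\alpha+O(\eps_1)$ on $W$, except within $c$ of its ends.

Let $h$ be the maximum of $x_\theta$ up to the right end of $J$; it is a
Lipschitz function of $\theta$. If $\log t(\theta)$ lies in the part of $W$ just
described, the maximizer has $\varphi-\theta=\alpha+O(\eps_1)$. For such
$\theta$,
\begin{equation}\label{eq:apph}
\begin{gathered}
 (\log h)'(\theta)=b+O(\eps_1)\ \text{ a.e.},\\
 \log h(\theta)=\log t(\theta)+\log(\sin\alpha\cos\alpha)+O(\eps_1).
\end{gathered}
\end{equation}
The function $\vartheta$ cannot equal a constant $\theta$ on a subinterval
$[\tau',\tau'+2]$ of that part. Indeed, the directions below $\theta$ have their
maximizers by time $e^{\tau'}$, so $h(\theta)\le e^{\tau'}$ by continuity. But
\[
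 x_\theta(e^{\tau'+2})
 =\bigl(e^2\sin\alpha\cos\alpha+O(\eps_1)\bigr)e^{\tau'}>e^{\tau'}.
\]
Consequently, for $|\tau'-\tau|\le1/\eps$, the directions just below and just
above $\vartheta(\tau')$ have maximizers in that part of $W$, on either side of
$\tau'$. By \eqref{eq:apph} and the continuity of $h$,
\[
 \tau'=\log h(\vartheta(\tau'))-\log(\sin\alpha\cos\alpha)+O(\eps_1).
\]
Integrating the first relation of \eqref{eq:apph} now gives
$\varphi(\tau')-\varphi(\tau)=(\tau'-\tau)/b+O(R\eps_1)$. Thus $\tau$ is
$\eps$-regular when $\eps_1$ is small.

\emph{Step 3: counting.} A time that is not $\eps$-regular therefore lies in a
removed or trimmed interval, or within $R$ of an end of some $J$, or satisfies
$|\mathcal B\cap[\tau-R,\tau+R]|\ge c$. By Fubini's theorem, the last condition
holds on a set of measure at most $2R|\mathcal B|/c$. The number of intervals
$J$ is at most $1+\sum_S|S|/R_0$. The irregular times thus have measure
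$O_\eps\bigl(1+\sum_S|S|+|\mathcal B|\bigr)$, and \eqref{eq:appsum} proves the
proposition. \qed

{\footnotesize
\begin{thebibliography}{99}
\bibitem{bcr} R.~A. Baeza-Yates, J.~C. Culberson and G.~J.~E. Rawlins.
Searching in the plane. \emph{Inform. and Comput.} 106 (1993), 234--252.
\bibitem{bbst} M.~Basiak, M.~Bienkowski, Y.~Shin and A.~Tatarczuk.
Pure tail constraints for online problems. arXiv:2609.35337, 2026.
\bibitem{bdd} P.~Bose, J.-L. De~Carufel and S.~Durocher.
Revisiting the problem of searching on a line. arXiv:1310.1048, 2013.
\bibitem{fz} S.~R. Finch and L.-Y. Zhu.
Searching for a shoreline. arXiv:math/0501123, 2005, revised 2016.
\bibitem{gal} S.~Gal. \emph{Search Games}. Academic Press, 1980.
\bibitem{hikl} C.~Hipke, C.~Icking, R.~Klein and E.~Langetepe.
How to find a point on a line within a fixed distance.
\emph{Discrete Appl. Math.} 93 (1999), 67--73.
\bibitem{isbell} J.~R. Isbell. An optimal search pattern.
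\emph{Naval Res. Logist. Quart.} 4 (1957), 357--359.
\bibitem{krt} M.-Y. Kao, J.~H. Reif and S.~R. Tate.
Searching in an unknown environment: an optimal randomized algorithm for the
cow-path problem. \emph{Inform. and Comput.} 131 (1996), 63--79.
\bibitem{koch} F.~Koch. Bellman search in arbitrary finite dimension: a
self-similar cell theorem and effective computability of planar shoreline
search. arXiv:2608.29032, 2026.
\bibitem{los} A.~L\'opez-Ortiz and S.~Schuierer.
The ultimate strategy to search on $m$ rays?
\emph{Theoret. Comput. Sci.} 261 (2001), 267--295.
\bibitem{t1} A.~Temerev. A new unconditional lower bound for shoreline search.
arXiv:2608.18362, 2026.
\bibitem{t2} A.~Temerev. The logarithmic spiral is optimal for shoreline search:
a computer-assisted proof. arXiv:2609.24454, 2026.
\end{thebibliography}
}

\end{document}
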